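\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ok}{\mathcal{O}_K}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fA}{\mathfrak{A}}
\DeclareMathOperator{\Tr}{Tr}

\title{On the Estes--Guralnick conjecture in degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Estes and Guralnick conjectured that every monic integer polynomial with real and distinct roots is the minimal polynomial of a symmetric integer matrix. This is true in degrees up to four and false in every degree from six on. In the remaining degree five, we prove the conjecture for all polynomials of even discriminant. For odd discriminant we prove it under any one of three conditions on the associated number field. The general case of odd discriminant is left open.
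\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a symmetric matrix with entries in $\Z$. Its minimal polynomial is monic, has integer coefficients, and has real and distinct roots; we call any polynomial with these properties \textit{totally real}. Estes \cite{Es} showed that every root of a totally real polynomial is an eigenvalue of some such $A$. It is much harder to avoid additional eigenvalues, that is, to decide whether a given polynomial is \textit{realizable} as the minimal polynomial of $A$.

Estes and Guralnick \cite{EG} proved that all totally real polynomials of degree at most four are realizable, and conjectured the same in every degree. Dobrowolski \cite{Do} disproved this by means of a lower bound on the discriminant. McKee \cite{Mc} then found counterexamples of degree six, and McKee and Yatsyna \cite{MY} found them in each degree $d\geq 6$. Thus only degree five is undecided.

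The recent preprint \cite{Sy} studies this degree through adelic periods and shows that realizability is decidable there. Supported by computer experiments, it also proposes a stronger form of the conjecture: for each irreducible totally real quintic $f$, the square $f^2$ should be the characteristic polynomial of a symmetric $10\times10$ integer matrix.

Our main result establishes both forms of the conjecture, with no exceptions, for half of the residue classes of quintics modulo $2$.

\begin{theorem}\label{thm:1}
Every totally real quintic $f$ of even discriminant is realizable. If $f$ is irreducible, then $f^2$ is the characteristic polynomial of a symmetric $10\times 10$ integer matrix.
\end{theorem}

No assumption is made on the size of the discriminant, on the spacing of the roots, or on class groups. The degree cannot be raised, for McKee's counterexample $x^6-6x^4+9x^2-3$ has even discriminant.

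When the discriminant is odd, our result depends on the arithmetic of the field generated by a root. A prime ideal is called \textit{dyadic} if it divides $2$.

\begin{theorem}\label{thm:2}
Let $K$ be a totally real quintic field of odd discriminant, with ring of integers $\ok$ and different $\fd$. Assume one of the following.
\begin{enumerate}
\item[(a)] There is a totally positive $\delta\in K$ such that $\delta\ok$ is the square of a fractional ideal and $K(\sqrt{-\delta})/K$ is unramified at some dyadic prime.
\item[(b)] The class of $\fd$ lies in the subgroup of the narrow class group generated by the squares and the dyadic primes.
\item[(c)] There is a totally positive $\nu\in\fd^{-1}$ of trace $1$ such that $\nu\not\equiv1\pmod 2$ and every prime ideal of norm $\equiv 3\pmod 4$ divides $\nu\fd$ to an even power.
\end{enumerate}
Then $\ok$ is isomorphic to a subring of $M_{10}(\Z)$ consisting of symmetric matrices. In particular, the minimal polynomial of every element of $\ok$ is realizable.
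\end{theorem}

The special case of (b) in which $\fd$ is a square in the narrow class group is classical. There the trace form on an ideal, a device going back to Faddeev \cite{Fa}, even gives $5\times5$ matrices.

We do not know whether every totally real quintic field of odd discriminant satisfies one of (a)--(c). So our results fall short of the full conjecture in degree five. Corollary \ref{cor:last} records what they imply about a possible counterexample.

As in \cite{EG}, we let a root of $f$ act on a positive definite unimodular lattice and then try to identify this lattice with $\Z^n$. In rank $10$ there are two candidates, $\Z^{10}$ and $E_8\perp\Z^2$. They lie in the same genus, so local invariants cannot tell them apart. The new step is Proposition \ref{prop:key}, which gives a condition modulo $2$ under which an action on $E_8\perp\Z^2$ can be transferred to $\Z^{10}$. The transfer is a rescaled variant of Kneser's neighbor construction \cite{Kn}.

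Section \ref{sec:prel} collects the standard facts that we use, and Section \ref{sec:key} proves Proposition \ref{prop:key}. Theorem \ref{thm:1} is proved in Section \ref{sec:even} as Theorem \ref{th:even}. The three parts of Theorem \ref{thm:2} are Theorems \ref{th:a}, \ref{th:b} and \ref{th:c} of the last section.

\section{Preliminaries}\label{sec:prel}

A \textit{lattice} $(L,b)$ is a free $\Z$-module of finite rank with a symmetric bilinear form $b:L\times L\to\Z$. The \textit{norm} of $x\in L$ is $b(x,x)$. The lattice is \textit{even} if all norms are even, and \textit{unimodular} if it equals its dual.

\medskip
\noindent\textbf{Convention.} Lattices over $\Z$ are always positive definite, and ring homomorphisms preserve $1$. For a $\Z$-module $M$ and a prime $p$ we write $M_p=M\otimes\Z_p$.
\medskip

We need two facts about lattices of small rank.
\begin{enumerate}
\item[(L1)] The unimodular lattices of rank $5$, $8$ and $10$ are, respectively, $\Z^5$; $\Z^8$ and $E_8$; $\Z^{10}$ and $E_8\perp\Z^2$ \cite{Kn}.
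\item[(L2)] Every class of $E_8/2E_8$ contains a vector of norm $0$, $2$ or $4$ \cite{CS}.
\end{enumerate}

If $L$ is unimodular, then $b$ induces a non-degenerate bilinear form on the $\F_2$-space $L/2L$. A subspace $C$ is \textit{totally isotropic} if $C\subset C^\perp$, and \textit{Lagrangian} if $C=C^\perp$.

Let $R$ be an order in a totally real number field $K$. An \textit{$R$-lattice} is a lattice $L$ with an $R$-module structure such that $b(ax,y)=b(x,ay)$ for all $a\in R$ and $x,y\in L$. We say that $R$ \textit{acts on} $\Z^n$ if some $R$-lattice is isometric to $\Z^n$. In an orthonormal basis, $R$ then becomes a ring of symmetric integer matrices. If $R=\Z[\alpha]$ and $\alpha$ has minimal polynomial $f$ of degree $d$, then the matrix of $\alpha$ has minimal polynomial $f$ and characteristic polynomial $f^{n/d}$.

We write $\Tr$ for the trace from $K$ to $\Q$ and for its extensions to the completions. Euler's lemma \cite[Chapter III, \S6]{Se} says that \textit{$\Z[\alpha]$ is self-dual for the bilinear form $\Tr(xy/f'(\alpha))$.}

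For $c,c'\in K^\times$, let $\langle c,c'\rangle$ be the space $K^2$ with the form $B(x,y)=cx_1y_1+c'x_2y_2$. We regard it as a quadratic space over $\Q$ through $b=\Tr\circ B$. It is positive definite if $c$ and $c'$ are totally positive, and the elements of $K$ are self-adjoint on it.

We construct lattices in this space one prime at a time. Suppose that for each $p$ we are given a self-dual $R_p$-stable $\Z_p$-lattice in $K^2\otimes\Q_p$, equal to $R_p^2$ for almost all $p$. Then these are the completions of a self-dual $R$-stable $\Z$-lattice in $K^2$.

Let $(\,\cdot\,,\cdot\,)_v$ be the Hilbert symbol at a place $v$ of $K$. Besides the product formula, we use its converse \cite[71:19 and 71:19a]{OM}: \textit{if $T$ is a finite set of places of $K$ of even cardinality, and $\beta\in K^\times$ is a non-square at every $v\in T$, then there is $c\in K^\times$ with $(c,\beta)_v=-1$ exactly for $v\in T$.}

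\begin{lemma}\label{lem:global}
Let $\delta\in K$ be totally positive. For each prime ideal $\fp$ let $c_\fp\in K_\fp^\times$, and assume that the number of $\fp$ with $(c_\fp,-\delta)_\fp=-1$ is finite and even. Then there is a totally positive $c\in K$ such that $\langle c,c\delta\rangle\cong\langle c_\fp,c_\fp\delta\rangle$ over $K_\fp$ for every $\fp$.
\end{lemma}

\begin{proof}
Apply the quoted result to $\beta=-\delta$ and to the set $T$ of these primes. At a real place $v$ we have $-\del<0$ and $(c,-\delta)_v=1$, so $c$ is positive there. At a prime $\fp$ we have $(c/c_\fp,-\delta)_\fp=1$, so $c/c_\fp$ is the norm of an element $z$ of the algebra $K_\fp[t]/(t^2+\delta)$. The norm form of this algebra is $\langle1,\delta\rangle$, and multiplication by $z$ is the required isometry.
\end{proof}

\section{Removing the summand $E_8$}\label{sec:key}

\begin{prop}\label{prop:key}
Let $R$ be an order in a totally real quintic field and let $L$ be a unimodular $R$-lattice of rank $10$. Assume that
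\begin{enumerate}
\item $L/2L$ has an $R$-stable Lagrangian subspace $C$, and
\item there is $a_0\in R\setminus 2R$ such that $b(a_0x,x)$ is even for every $x\in L$.
\end{enumerate}
Then $R$ acts on $\Z^{10}$.
\end{prop}

\begin{proof}
By (L1) we may assume that $L=E_8\perp\Z e_1\perp\Z e_2$, where $e_1,e_2$ have norm $1$. The vector $w=e_1+e_2$ satisfies
\begin{equation}\label{eq:char}
b(w,x)\equiv b(x,x)\pmod 2\qquad\text{for all }x\in L.
\end{equation}

We first find a vector $r\in E_8$ of norm $2$ such that $b(ar,r)$ is even for all $a\in R$. Each $a\in R$ is self-adjoint, so
\[
b(a(x+y),x+y)=b(ax,x)+b(ay,y)+2b(ax,y).
\]
Hence the map
\[
\varphi:L/2L\longrightarrow\operatorname{Hom}(R/2R,\F_2),\qquad \varphi(x)(a)=b(ax,x)\bmod 2,
\]
is $\F_2$-linear. Its target has dimension $5$. By (2), every functional in its image vanishes on the non-zero class of $a_0$. Thus the image has dimension at most $4$, and $\dim\ker\varphi\geq 6$.

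Taking $a=1$, we see that the classes in $\ker\varphi$ have even norm. They therefore lie in $(E_8/2E_8)\oplus\F_2w$, and so
\[
U=\ker\varphi\cap(E_8/2E_8)
\]
has dimension at least $5$.

On $E_8/2E_8$ we have the quadratic form $q(x)=\frac12b(x,x)\bmod 2$, whose associated bilinear form is $b\bmod 2$. If $q$ vanished on $U$, then $U$ would be a totally isotropic subspace of dimension at least $5$ in a non-degenerate space of dimension $8$, which is impossible. Hence some class in $U$ has $q=1$. By (L2) it contains a vector $r$ of norm $2$, and this is the vector that we wanted.

\medskip

Next we modify $C$ so that it contains the class of $r$. Let $I$ be the image of $Rr$ in $L/2L$. It is totally isotropic, since $b(ar,a'r)=b(aa'r,r)$ is even for all $a,a'\in R$. Put
\[
C'=I+(C\cap I^\perp).
\]
The subspaces $I$, $I^\perp$ and $C$ are $R$-stable, and hence so is $C'$. Using $C=C^\perp$ and $I\subset I^\perp$, we obtain
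\[
(C')^\perp=I^\perp\cap(C+I)=(I^\perp\cap C)+I=C'.
\]
So $C'$ is Lagrangian, and in particular has dimension $5$.

Let $N\subset L$ be the preimage of $C'$, equipped with the form $\frac12b$. This form takes integer values on $N$ because $C'$ is totally isotropic. As $[L:N]=2^5$, its determinant is $2^{-10}\cdot(2^5)^2=1$. Thus $N$ is a unimodular $R$-lattice of rank $10$.

\medskip

Finally we identify $N$. The classes in $C'$ have even norm, so \eqref{eq:char} shows that the class of $w$ lies in $(C')^\perp=C'$. Therefore $N$ contains
\[
e_1+e_2,\qquad e_1-e_2=w-2e_2,\qquad r.
\]
These three vectors are orthonormal for $\frac12b$. The lattice $E_8\perp\Z^2$ contains no three orthonormal vectors, and so $N\cong\Z^{10}$ by (L1).
\end{proof}

\section{Even discriminant}\label{sec:even}

It now remains to build a lattice to which Proposition \ref{prop:key} applies.

\begin{theorem}\label{th:even}
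Every totally real quintic $f$ of even discriminant is realizable. If $f$ is irreducible with a root $\alpha$, then $\Z[\alpha]$ acts on $\Z^{10}$.
\end{theorem}

\begin{proof}
If $f$ is reducible, then its irreducible factors are distinct and have degree at most $4$. Each is realizable by \cite{EG}, and the block diagonal sum of the corresponding matrices realizes $f$.

So let $f$ be irreducible, and put $R=\Z[\alpha]$, $K=\Q(\alpha)$ and $\gamma=1/f'(\alpha)$. At the five roots of $f$, taken in increasing order, $f'$ has signs $+,-,+,-,+$. Thus $(\gamma,-1)_v=-1$ at exactly two real places. By the product formula, the same equality holds at an even number of prime ideals.

Lemma \ref{lem:global}, with $\delta=1$ and $c_\fp=\gamma$, now gives a totally positive $c$ such that
\begin{equation}\label{eq:iso}
\langle \gamma,\gamma\rangle\cong\langle c,c\rangle\qquad\text{over }K\otimes\Q_p\text{ for every prime }p.
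\end{equation}
By Euler's lemma, $R_p^2$ is self-dual in $\langle\gamma,\gamma\rangle$.

For almost all odd $p$ we have $c/\gamma\in R_p^\times$. Then $R_p^2$ is self-dual in $\langle c,c\rangle$ as well, and we let $L_p=R_p^2$. For the remaining primes, including $p=2$, let $L_p$ be the image of $R_p^2$ under \eqref{eq:iso}. This defines a unimodular $R$-lattice $L$ of rank $10$ in the positive definite space $\langle c,c\rangle$.

Write $\bar R=R/2R$ and define $\lambda:\bar R\to\F_2$ by $\lambda(x)=\Tr(\gamma x)\bmod 2$. By Euler's lemma again, the pairing $\lambda(xy)$ on $\bar R$ is non-degenerate. By our choice of $L_2$, the $R$-module $L/2L$ with its bilinear form is isomorphic to $\bar R^2$ with the form
\[
\lambda(x_1y_1+x_2y_2).
\]

The diagonal $\{(x,x):x\in\bar R\}$ is $R$-stable, totally isotropic and of dimension $5$. So condition (1) of Proposition \ref{prop:key} holds.

As the discriminant is even, $f$ has a repeated factor modulo $2$. Hence $\bar R=\F_2[t]/(f)$ contains a non-zero element of square zero. The $\F_2$-linear map $x\mapsto x^2$ on $\bar R$ is then not injective, so its image is a proper subspace. By non-degeneracy there is $a_0\in R\setminus2R$ with $\lambda(a_0x^2)=0$ for all $x\in\bar R$. For $x=(x_1,x_2)\in L/2L$ we get
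\[
b(a_0x,x)\equiv\lambda(a_0x_1^2)+\lambda(a_0x_2^2)=0\pmod2.
\]
This is condition (2), and Proposition \ref{prop:key} shows that $R$ acts on $\Z^{10}$.
\end{proof}

\begin{cor}
Every totally real quintic $f$ is the minimal polynomial of a symmetric matrix with entries in $\frac12\Z$.
\end{cor}

\begin{proof}
The polynomial $2^5f(x/2)$ is totally real and congruent to $x^5$ modulo $2$. By Theorem \ref{th:even} it is realized by some matrix $A$, and we take $\frac12A$.
\end{proof}

\section{Odd discriminant}

Throughout this section, $K$ is a totally real quintic field of odd discriminant. Thus $\fd$ is coprime to $2$, and $\ok/2\ok$ is the product of the residue fields of the dyadic primes. For $\nu\in K$, the congruence $\nu\equiv1\pmod2$ means that $\nu-1$ has positive valuation at every dyadic prime.

Our first criterion is a second application of Proposition \ref{prop:key}.

\begin{theorem}\label{th:a}
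Let $\delta\in K$ be totally positive and such that $\delta\ok$ is the square of a fractional ideal. If $K(\sqrt{-\delta})/K$ is unramified at some dyadic prime $\fp_0$, then $\ok$ acts on $\Z^{10}$.
\end{theorem}

\begin{proof}
We have $(-1,-\delta)_v=-1$ at all five real places. By the product formula there is a prime $\fp_1$ with $(-1,-\delta)_{\fp_1}=-1$. Units are local norms at unramified primes, so $\fp_1\neq\fp_0$.

Let $\co_\fp$ be the ring of integers of $K_\fp$. For $\fp\neq\fp_0$ let $c_\fp$ be a generator of $\fd^{-1}\co_\fp$, equal to $1$ for almost all $\fp$. In $K_\fp$, the element $\delta$ is a square times a unit $u$. Hence $\langle c_\fp,c_\fp\delta\rangle\cong\langle c_\fp,c_\fp u\rangle$, and the latter space contains the lattice $\co_\fp^2$, which is self-dual for the trace form.

At $\fp_0$ we put $c_{\fp_0}=2$. The space $\langle2,2\delta\rangle$ is the algebra $K_{\fp_0}[t]/(t^2+\delta)$ with the form $B(x,y)=x\bar y+\bar xy$. This algebra is unramified (possibly split), so its maximal order is self-dual. On this order we have $B(x,x)=2x\bar x\in2\co_{\fp_0}$.

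After changing the sign of $c_{\fp_1}$ if necessary, Lemma \ref{lem:global} applies and provides a totally positive $c$. For the almost all odd $\fp$ at which $\co_\fp^2$ is self-dual in $\langle c,c\delta\rangle$, we take this lattice. At the other primes we transport the lattices just described. We obtain a unimodular $\ok$-lattice $L$ of rank $10$.

The space $L/2L$ is the orthogonal sum of the spaces $L/\fp L$ over the dyadic primes $\fp$. Each of these is a plane over the finite field $\ok/\fp$ of characteristic $2$. On it, $B(x,x)$ is the square of a linear form, so the plane contains a line on which $B$ vanishes. The sum of these lines is an $\ok$-stable Lagrangian subspace.

Choose $a_0\in\ok$ congruent to $1$ modulo $\fp_0$ and to $0$ modulo the other dyadic primes. Then $a_0\notin2\ok$. For each $x\in L$, the element $a_0B(x,x)$ is divisible by $2$ at every dyadic prime, so $b(a_0x,x)$ is even. Proposition \ref{prop:key} finishes the proof.
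\end{proof}

For the other two criteria we use ideals of $E=K(i)$. The discriminants of $K$ and $\Q(i)$ are coprime, so $\co_E=\ok[i]$. Each dyadic prime $\fp$ of $K$ ramifies, $\fp\co_E=\fP^2$, and $\pi=1+i$ is a uniformizer at $\fP$.

For a totally positive $c\in K$, put
\[
h(x,y)=\Tr_{E/\Q(i)}(cx\bar y),\qquad b=\operatorname{Re}h.
\]
The dual of a fractional ideal $\fA$ of $E$ is the same for $h$ and for $b$, and equals $(c\,\fd\,\bar\fA)^{-1}$. Hence $(\fA,b)$ is a unimodular $\ok$-lattice of rank $10$ precisely when
\begin{equation}\label{eq:unimod}
c\,\fd\,\fA\bar\fA=\co_E.
\end{equation}
By (L1) such a lattice contains a vector of norm $1$. Any one such vector determines the isometry class, as follows.

\begin{lemma}\label{lem:type}
Assume \eqref{eq:unimod}, let $e\in\fA$ have norm $1$, and put $\nu=ce\bar e$. Then $(\fA,b)\cong E_8\perp\Z^2$ if and only if $\nu\equiv1\pmod2$. In that case $v_\fP(e)=v_\fP(\fA)$ for every dyadic prime $\fP$ of $E$.
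\end{lemma}

\begin{proof}
We have $\fA=\Z[i]e\perp M$, where $M$ is unimodular of rank $8$. By (L1), $\fA\cong E_8\perp\Z^2$ if and only if $M$ is even. For $y=te+m$ with $t\in\Z[i]$ and $m\in M$ we have $h(y,y)=t\bar t+h(m,m)$ and $h(y,e)=t$. Since $t\bar t\equiv t\pmod\pi$, the lattice $M$ is even if and only if
\begin{equation}\label{eq:even}
h(y,y)\equiv h(y,e)\pmod\pi\qquad\text{for all }y\in\fA_2.
\end{equation}
Here $\fA_2$ is the orthogonal sum of the completions $\fA_\fP$ at the dyadic primes. From \eqref{eq:unimod} we get
\begin{equation}\label{eq:val}
v_\fp(\nu)=v_\fP(e)-v_\fP(\fA)\geq0,
\end{equation}
which already gives the last assertion of the lemma.

Suppose first that $v_\fp(\nu)>0$ for some dyadic $\fp$. Then $e\in\pi\fA_\fP$ by \eqref{eq:val}, so $h(y,e)\equiv0\pmod\pi$ for all $y\in\fA_\fP$. Let $y_0$ generate $\fA_\fP$. By \eqref{eq:unimod}, $u=cy_0\bar y_0$ is a unit of $\co_\fp$, and for $a\in\co_\fp$ we have $h(ay_0,ay_0)=\Tr_{K_\fp/\Q_2}(ua^2)$. This is odd for a suitable $a$, because squaring is bijective on the residue field and the trace to $\F_2$ is surjective. So in this case \eqref{eq:even} fails, and also $\nu\not\equiv1\pmod2$.

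Suppose now that $\nu$ is a unit at all dyadic primes. By \eqref{eq:val}, the elements of $\fA_2$ are the $y=(a+\pi z)e$ with $a\in(\ok)_2$ and $z\in(\co_E)_2$. For such $y$ we have
\[
h(y,y)\equiv\Tr(\nu a^2),\qquad h(y,e)\equiv\Tr(\nu a)\equiv\Tr(\nu^2a^2)\pmod\pi.
\]
On $\ok/2\ok$, squaring is bijective and the trace pairing is non-degenerate. Therefore \eqref{eq:even} is equivalent to $\nu\equiv\nu^2\pmod 2$, that is, to $\nu\equiv1\pmod2$.
\end{proof}

\begin{theorem}\label{th:b}
If the class of $\fd$ lies in the subgroup of the narrow class group generated by the squares and the dyadic primes, then $\ok$ acts on $\Z^{10}$.
\end{theorem}

\begin{proof}
By assumption $c\,\fd\,\mathfrak a^2\mathfrak q=\ok$ for a totally positive $c$, a fractional ideal $\mathfrak a$, and a product $\mathfrak q$ of dyadic primes. Write $\mathfrak q\co_E=\mathfrak Q^2$ and put $\fA=\mathfrak a\mathfrak Q$. Then $\bar\fA=\fA$, and \eqref{eq:unimod} holds.

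Suppose that $\fA\cong E_8\perp\Z^2$, and let $e\in\fA$ have norm $1$. The only vectors of norm $1$ are then $\pm e$ and $\pm ie$. As $\bar e$ is such a vector, $\bar e=(-i)^je$ for some $j$. Since $\bar\pi=-i\pi$, it follows that $\pi^{-j}e\in K$.

By Lemma \ref{lem:type}, we now have $v_\fP(\fA)=v_\fP(e)\equiv j\pmod2$ at every dyadic $\fP$. Hence $\fA=\pi^j\mathfrak b\co_E$ for a fractional ideal $\mathfrak b$ of $K$, and so
\[
\fA=\pi^j\mathfrak b\perp i\pi^j\mathfrak b
\]
with respect to $b$. Both summands are unimodular of rank $5$, hence isometric to $\Z^5$. This contradicts our supposition, and so $\fA\cong\Z^{10}$.
\end{proof}

The last criterion is both necessary and sufficient for a realization over the Gaussian integers.

\begin{theorem}\label{th:c}
The ring $\ok$ is isomorphic to a subring of $M_5(\Z[i])$ consisting of Hermitian matrices if and only if there is $\nu$ as in Theorem \ref{thm:2}(c). In that case $\ok$ acts on $\Z^{10}$.
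\end{theorem}

\begin{proof}
The primes of $K$ that are inert in $E$ are those of norm $\equiv3\pmod4$. So, for $\nu\in\fd^{-1}$, the condition on these primes says that $\nu\fd\co_E=\mathfrak B\bar{\mathfrak B}$ for an integral ideal $\mathfrak B$ of $E$.

Given $\nu$, the pair $c=\nu$, $\fA=\mathfrak B^{-1}$ satisfies \eqref{eq:unimod}, and $e=1\in\fA$ has norm $\Tr\nu=1$. Lemma \ref{lem:type} gives $\fA\cong\Z^{10}$. The twenty vectors of norm $1$ form five orbits under multiplication by $i$. Representatives of these orbits are an orthonormal $\Z[i]$-basis for $h$, and in this basis $\ok$ acts by Hermitian matrices.

Conversely, an action by Hermitian matrices makes $\Z[i]^5$ a torsion-free $\co_E$-module of rank one. It is thus isomorphic to a fractional ideal $\fA$, and the standard Hermitian form becomes $\Tr_{E/\Q(i)}(cx\bar y)$ for a totally positive $c$ satisfying \eqref{eq:unimod}. Let $e$ be a basis vector and $\nu=ce\bar e$. Then $\nu$ is totally positive of trace $1$, and $\nu\fd\co_E=\mathfrak B\bar{\mathfrak B}$ for the integral ideal $\mathfrak B=e\fA^{-1}$. Finally, $\nu\not\equiv1\pmod2$ by Lemma \ref{lem:type}.
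\end{proof}

We close by collecting the consequences for the part of the conjecture that remains open.

\begin{cor}\label{cor:last}
Suppose that a totally real quintic $f$ is not realizable. Then $f$ is irreducible and has odd discriminant, and the field $K$ generated by a root satisfies none of the conditions of Theorem \ref{thm:2}. In particular, $K$ has a quadratic extension which is unramified at all prime ideals, split at all dyadic primes, and not totally real.
\end{cor}

\begin{proof}
Theorem \ref{th:even} and the first paragraph of its proof show that $f$ is irreducible of odd discriminant. Then $K$ has odd discriminant too, so Theorems \ref{th:a}, \ref{th:b} and \ref{th:c} apply.

Since (b) fails, there is a quadratic character $\chi$ of the narrow class group that is trivial on the dyadic primes and has $\chi(\fd)=-1$. By class field theory, $\chi$ corresponds to a quadratic extension that is unramified at all prime ideals and split at the dyadic ones. By Hecke's theorem \cite[Theorem 176]{He}, \textit{the class of $\fd$ is a square in the ordinary class group.} So $\chi$ does not factor through that group, and the extension ramifies at some real place.
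\end{proof}

\end{document}
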